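\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\No}{\mathcal{N}_{\mathrm{o}}}
\newcommand{\Nc}{\mathcal{N}_{\mathrm{o},\bar{\mathrm{c}}}}
\newcommand{\Ld}{{}^L}
\newcommand{\Ab}{\bar A}
\newcommand{\dS}{d_{\mathrm{S}}}
\newcommand{\db}{\bar d}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\e}{\epsilon}
\newcommand{\ce}{\check\epsilon}
\newcommand{\cN}{\check N}
\newcommand{\st}{\,{\star}}

\title{A short proof of Achar's duality theorem for conjugacy classes
in Lusztig's canonical quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in all types, of the existence and uniqueness of
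Achar's extended duality map. We obtain the map as the Galois
connection attached to a symmetric relation. In the classical groups,
that relation is governed by one inequality between partial sums and a
parity condition. In the exceptional groups, Sommers' tables leave only
twelve elements to be examined.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected simple complex algebraic group $G$, and write $\No$ for
its set of nilpotent orbits with the closure order. A left superscript
$L$ refers to the Langlands dual group. The duality of Lusztig,
Spaltenstein, and Barbasch--Vogan \cite{Sp,BV} is a pair of
order-reversing maps $d:\No\rightleftarrows\Ld\No$ with $d^3=d$. The
orbits in its image are called \emph{special}.

Sommers \cite{So} extended $d$ by attaching an orbit
$\dS(\cO,C)\in\Ld\No$ to each conjugacy class $C$ of the component
group $A(\cO)$, in such a way that $\dS(\cO,1)=d(\cO)$. He showed that
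this orbit depends only on the image of $C$ in Lusztig's canonical
quotient $\Ab(\cO)$ \cite[Proposition~15]{So}. Thus the set $\Nc$ of
pairs consisting of an orbit $\cO$ and a conjugacy class of $\Ab(\cO)$
carries two maps: the projection $\pr:\Nc\to\No$, and
$\dS:\Nc\to\Ld\No$. The first theorem of Achar's paper \cite{Ac} is the
converse of Sommers' result.

\begin{mainthm}[Achar]\label{thm:po}
An element $x\in\Nc$ is determined by $\pr(x)$ and $\dS(x)$.
Consequently, $\Nc$ is partially ordered by the rule
\[
x\le x' \iff \pr(x)\le\pr(x') \ \text{ and }\ \dS(x)\ge\dS(x').
\]
\end{mainthm}

Achar's main theorem lifts $\dS$ to a duality of these ordered sets. It
concerns pairs of maps $\db:\Nc\rightleftarrows\Ld\Nc$ subject to the
following axioms, each imposed in both directions.
\begin{enumerate}
\item $\db$ reverses the order.
\item $\db^2(x)\ge x$ for all $x$.
\item $\pr\circ\,\db=\dS$.
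\item The image of $\db$ has the greatest cardinality that (1)--(3)
permit.
\end{enumerate}

\begin{mainthm}[Achar]\label{thm:d}
Exactly one pair of maps satisfies \textup{(1)--(4)}.
\end{mainthm}

This duality has since been used to describe wavefront sets of
representations of $p$-adic groups \cite{CMO}. It has also been
reinterpreted through covers of orbits in \cite{MMY}, which draws on
Achar's combinatorics. The only earlier proof of Theorem~\ref{thm:d}
known to us is the original one. In the classical groups, that proof
starts from an algorithm for $\db$ and cuts marked partitions into
blocks by means of twenty-four collapse identities. It then determines
the image of $\db$, proves involutivity there, and computes $\db^2$,
before reaching the axioms. In the exceptional groups, it checks the
axioms on the full Hasse diagrams of $\Nc$.

Our starting point is a relation. Call $x\in\Nc$ and $y\in\Ld\Nc$
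\emph{orthogonal}, and write $x\perp y$ or $y\perp x$, if
\[
\pr(x)\le\dS(y)\qquad\text{and}\qquad\pr(y)\le\dS(x).
\]

\begin{mainthm}\label{thm:perp}
For every $x\in\Nc$, the set $x^\perp=\{y\in\Ld\Nc\mid x\perp y\}$ has
a greatest element, and the orbit underlying that element is $\dS(x)$.
\end{mainthm}

Theorem~\ref{thm:d} follows formally, with $\db(x)=\max x^\perp$. In
the classical groups, we deduce Theorem~\ref{thm:perp} from a test for
a partition to lie below a Sommers dual
(Proposition~\ref{prop:test}). The test is expressed through a function
that is symmetric in $G$ and $\Ld G$, so the two halves of the relation
$\perp$ can be compared directly. Types $B$, $C$, and $D$ are treated
together. There are no blocks, and we never compute $\db^2$ or classify
the marked partitions in the image.

Several ingredients are borrowed. The uniqueness argument is adapted
from \cite[\S2]{Ac}, and the idea of detecting a marking by a partial
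sum of its Sommers dual appears in \cite[\S5]{Ac}. Obtaining a Galois
connection from a relation is classical \cite{Or}. The function
\eqref{eq:F} is a variant of Ryser's structure matrix \cite{Ry}, which
puts the Gale--Ryser inequalities in symmetric form. No result proved
in \cite{Ac} is used. Like that paper, we rely on Sommers' computation
of $\Ab(\cO)$ and $\dS$, and on standard facts about nilpotent orbits.

Section~\ref{sec:formal} derives Theorem~\ref{thm:d} from the other
two theorems. Section~\ref{sec:part} sets up notation for partitions.
In Section~\ref{sec:constr} we prove the test and construct the map in
the classical groups, and in Section~\ref{sec:proofs} we prove
Theorems~\ref{thm:po} and~\ref{thm:perp} for those groups.
Section~\ref{sec:exc} treats the exceptional groups, and
Section~\ref{sec:comments} contains closing remarks.

\section{Formal properties of orthogonality}\label{sec:formal}

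In this section we take Theorem~\ref{thm:po} as known for $G$ and
$\Ld G$. Call $y$ a \emph{mirror} of $x$ if $\pr(y)=\dS(x)$ and
$\dS(y)=\pr(x)$. This relation is symmetric, and by
Theorem~\ref{thm:po} an element has at most one mirror. The elements
that have one are the \emph{special pairs} of \cite{Ac}.

\begin{lem}\label{lem:mirror}
If $x$ has a mirror $y$, then $x^\perp=\{y'\mid y'\le y\}$. In
particular, Theorem~\ref{thm:perp} holds for $x$.
\end{lem}
\begin{proof}
The two inequalities defining $x\perp y'$ are the two defining
$y'\le y$.
\end{proof}

If $\cO$ is a special orbit, then $(\cO,1)$ has the mirror
$(d(\cO),1)$. In type $A$, every orbit is special and every $\Ab(\cO)$
is trivial, so Theorems~\ref{thm:po} and~\ref{thm:perp} hold there.

\begin{prop}\label{prop:formal}
Suppose Theorem~\ref{thm:perp} holds for $G$ and $\Ld G$. Then
$\db(x)=\max x^\perp$ defines the unique pair of maps satisfying
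\textup{(1)--(4)}. Its image is the set of elements that have a mirror.
\end{prop}
\begin{proof}
If $x\le x'$, then $x'^\perp\subset x^\perp$, which gives (1). The
element $x$ lies in $\db(x)^\perp$, which gives (2). Axiom (3) is part
of Theorem~\ref{thm:perp}. By Lemma~\ref{lem:mirror}, $\db$ exchanges
an element with its mirror, so every element with a mirror is in the
image of $\db$.

Let $\delta$ be any pair of maps satisfying (1)--(3). Axiom (2) gives
$\delta^3x\ge\delta x$, while applying $\delta$ to $\delta^2x\ge x$
gives the reverse inequality. Hence $\delta^3=\delta$, and $\delta$
restricts to a bijection between its two images. If $z$ is in either
image, then $\delta^2z=z$, so (3), applied to $z$ and to $\delta z$,
says that $\delta z$ is the mirror of $z$. Thus every element in the
image of $\delta$ has a mirror. This proves (4) for $\db$ and
identifies its image.

If $\delta$ also satisfies (4), then $\delta$ and $\db$ have the same
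images and agree on them. From $x\le\db^2x$ we obtain
$\delta x\ge\delta\db^2x=\db^3x=\db x$. Exchanging the roles of
$\delta$ and $\db$ gives $\db x\ge\delta x$.
\end{proof}

\section{Partitions, collapses, and markings}\label{sec:part}

All congruences are modulo $2$, and the indices $i,j$ range over the
nonnegative integers.

\subsection{Partial sums}
We pad a partition $\lambda=[\lambda_1\ge\lambda_2\ge\cdots]$ with
infinitely many zeros, and we set $\lambda_0=\infty$. Write
$|\lambda|$ for its sum, $\lambda^*$ for its transpose, and
$\lambda\cup\eta$ for the partition formed by pooling the parts of
$\lambda$ and $\eta$. Put $\sigma_i(\lambda)=\lambda_1+\dots+\lambda_i$.
For partitions of the same integer, $\lambda\le\tau$ means that
$\sigma_i(\lambda)\le\sigma_i(\tau)$ for all $i$.

An index $i$ is a \emph{corner} of $\lambda$ if
$\lambda_i>\lambda_{i+1}$; in particular, $0$ is a corner. It suffices
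to test $\lambda\le\tau$ at the corners of $\lambda$. Indeed,
$\sigma_i(\lambda)$ is linear between consecutive corners and constant
after the last, while $\sigma_i(\tau)$ is concave and nondecreasing.

Let $h_\lambda(j)$ be the number of $k\ge1$ with $\lambda_k>j$. This
number is always a corner. The number of boxes to the right of column
$j$ is
\begin{equation}\label{eq:t}
t_j(\lambda)=\sum_{k\ge1}\max(\lambda_k-j,0)
=|\lambda|-\sigma_j(\lambda^*)
=\max_{i}\bigl(\sigma_i(\lambda)-ij\bigr).
\end{equation}
The last maximum is attained exactly when
$\lambda_{i+1}\le j\le\lambda_i$, and hence at $i=h_\lambda(j)$. The
quantity $t_j(\lambda)$ is convex in $j$ and additive under $\cup$.

\subsection{Collapses}
Let $\e\in\{0,1\}$. Call $\lambda$ an \emph{$\e$-partition} if each
positive part $\not\equiv\e$ has even multiplicity. So $\e=1$ is the
orthogonal case and $\e=0$ the symplectic case, which is opposite to
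the convention of \cite{Ac,So}. Call an index $i$ \emph{good} for a
partition $\lambda$ if
\[
\sigma_i(\lambda)\equiv\e i,
\]
and \emph{bad} otherwise. Thus $i$ is good when an even number of
$\lambda_1,\dots,\lambda_i$ are $\not\equiv\e$. In particular,
\emph{every corner of an $\e$-partition is good}.

Let $\tau$ be a partition, of even sum if $\e=0$. There is a greatest
$\e$-partition $\le\tau$, called the \emph{collapse} of $\tau$ and
written $\tau_B$, $\tau_C$, or $\tau_D$ according to the type. It is
found by repeating the following step \cite[Lemma~6.3.3]{CM}. Let $q$
be the largest part $\not\equiv\e$ of odd multiplicity, let $a$ be its
last position, and let $b$ be the first position with $\tau_b<q-1$.
Move one box from row $a$ to row $b$. We need just one consequence of
this recipe.

\begin{lem}\label{lem:collapse}
Let $\mu$ be the collapse of $\tau$. If
$\sigma_i(\mu)\ne\sigma_i(\tau)$, then
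$\sigma_i(\mu)=\sigma_i(\tau)-1$, and $i$ is bad for $\tau$ and good
for $\mu$.
\end{lem}
\begin{proof}
A step lowers $\sigma_i$ by $1$ for $a\le i<b$ and changes no other
partial sum. These indices are bad before the step, because $a$ is bad
and the rows strictly between $a$ and $b$ have length $q-1\equiv\e$.
They are therefore good after it, and no later step affects them.
\end{proof}

\subsection{Markings and Sommers' formulas}
The set $\Nc$ and the map $\dS$ do not depend on the isogeny class, so
we work with special orthogonal and symplectic groups. We use the
following constants.
\[
\begin{array}{c|cc|cc|c}
G & N & \e & \cN & \ce & K\\ \hline
B_n & 2n+1 & 1 & 2n & 0 & 2n+1\\
C_n & 2n & 0 & 2n+1 & 1 & 2n+1\\
D_n & 2n & 1 & 2n & 1 & 2n
\end{array}
\]
Passing to $\Ld G$ exchanges $(N,\e)$ with $(\cN,\ce)$ and fixes $K$.
In every row,
\begin{equation}\label{eq:cong}
\cN\not\equiv\e,\qquad N\not\equiv\ce,\qquad
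\ce\cN\equiv\cN,\qquad K\equiv1+\e\ce.
\end{equation}
Orbits for $G$ are labelled by the $\e$-partitions of $N$, and orbits
for $\Ld G$ by the $\ce$-partitions of $\cN$. For partitions of $\cN$,
the words ``good'' and ``collapse'' refer to $\ce$. The closure order
is the order on partitions, except that in type $D$ a \emph{very even}
partition, meaning one with only even parts, labels two incomparable
orbits \cite[Theorem~6.2.5]{CM}. Such orbits are special and have
trivial $\Ab(\cO)$. We work with partitions for now, and return to
these orbits at the end of Section~\ref{sec:proofs}.

A \emph{marking} of an $\e$-partition $\lambda$ is a subset $\nu$ of
$\{\lambda_k\mid k\ge1,\ \lambda_k\equiv\e\}$ of even cardinality. In
type $C$ it may contain $0$. We view $\nu$ as a partition and write
$\lambda=\nu\cup\eta$. A positive part $a\equiv\e$ of $\lambda$ is
\emph{markable} if $h_\lambda(a-1)\equiv N$, and $\nu$ is
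\emph{reduced} if all its positive elements are markable. We use two
results from \cite{So}.

First, the markings of $\lambda$ label the elements of the abelian
group $A(\cO)$, and the reduced markings map bijectively onto
$\Ab(\cO)$ \cite[\S5]{So}. So every pair $(\lambda,\nu)$ represents an
element of $\Nc$, and every element is so represented.

Second, $\dS(\lambda,\nu)$ is the collapse of the following partition
of $\cN$:
\begin{equation}\label{eq:tau}
\tau=(\nu\cup\tilde\eta)^*,\qquad\text{where}\qquad
\tilde\eta=\begin{cases}
(\eta^-)_C&\text{in type $B$,}\\
(\eta^+)_B&\text{in type $C$,}\\
((\eta^*)_D)^*&\text{in type $D$.}
\end{cases}
\end{equation}
Here $\eta^-$ is obtained by subtracting $1$ from the last positive
part of $\eta$, and $\eta^+$ by adding $1$ to $\eta_1$.

In each type, \emph{the positive parts of $\tilde\eta$ that are
$\not\equiv\cN$ have even multiplicity}. In types $B$ and $C$ this is
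true by definition. In type $D$ it is the standard fact that
$(\eta^*)_D$ is special, so that its transpose is symplectic
\cite[\S3]{So}.

\section{The construction for classical groups}\label{sec:constr}

Throughout this section, $\lambda$ is an $\e$-partition of $N$ and
$\beta$ is an $\ce$-partition of $\cN$.

\subsection{Contacts}
Define
\begin{equation}\label{eq:F}
F_{\lambda,\beta}(i,j)=K+ij-\sigma_i(\lambda)-\sigma_j(\beta).
\end{equation}
We say that $\lambda$ and $\beta$ \emph{fit} if $F_{\lambda,\beta}\ge0$
everywhere. In that case, a \emph{contact} of $(\lambda,\beta)$ is a
zero $(i,j)$ of $F_{\lambda,\beta}$ with $i$ good for $\lambda$ and $j$
good for $\beta$. Both notions are unchanged when $(G,\lambda,i)$ is
exchanged with $(\Ld G,\beta,j)$. Put
\[
T_j(\lambda)=K-t_j(\lambda)=\min_i\bigl(K+ij-\sigma_i(\lambda)\bigr).
\]
This is concave in $j$, and $\lambda$ and $\beta$ fit if and only if
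$\sigma_j(\beta)\le T_j(\lambda)$ for all $j$.

\begin{lem}\label{lem:contact}
In \textup{(b)} and \textup{(c)}, assume that $\lambda$ and $\beta$
fit.
\begin{enumerate}
\item[(a)] $T_j(\lambda)\equiv\ce j$ if and only if
$h_\lambda(j)\equiv N$ and $j\equiv\cN$.
\item[(b)] Every contact $(i,j)$ satisfies $i\equiv N$, \
$j\equiv\cN$, \ $\sigma_j(\beta)=T_j(\lambda)$, and
$\beta_{j+1}\le i\le\beta_j$.
\item[(c)] If $j$ is good for $\beta$ and
$\sigma_j(\beta)=T_j(\lambda)$, then $(h_\lambda(j),j)$ is a contact.
\end{enumerate}
\end{lem}
\begin{proof}
If $i$ is good for $\lambda$, then \eqref{eq:cong} gives
\[
K+ij-\sigma_i(\lambda)-\ce j\equiv1+(i+\ce)(j+\e),
\]
which is even exactly when $i\equiv N$ and $j\equiv\cN$. This proves
the congruences in (b). The rest of (b) follows from \eqref{eq:t},
since a contact minimizes $F_{\lambda,\beta}$ in each variable.
Finally, $i=h_\lambda(j)$ is a corner, hence good, and it attains the
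minimum defining $T_j(\lambda)$. This gives (a) and (c).
\end{proof}

\subsection{The partitions below a Sommers dual}
Fix a marking $\nu$ of $\lambda$. Let $\tau$ be as in \eqref{eq:tau},
and let $\mu=\dS(\lambda,\nu)$ be its collapse.

\begin{lem}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item[(a)] For every $j$, the difference $T_j(\lambda)-\sigma_j(\tau)$
is $0$ or $1$.
\item[(b)] An index $j\equiv\cN$ is good for $\tau$ if and only if
$h_\nu(j)$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\sigma_j(\tau)=\cN-t_j(\nu)-t_j(\tilde\eta)$, so the
difference in (a) equals $(K-\cN)+t_j(\tilde\eta)-t_j(\eta)$. We
estimate it by Lemma~\ref{lem:collapse} and \eqref{eq:t}.

In type $B$, passing from $\eta$ to $\eta^-$ lowers some partial sums
by $1$, to the even value $|\eta|-1$, and the $C$-collapse does not
lower those again. So
$\sigma_i(\tilde\eta)-\sigma_i(\eta)\in\{-1,0\}$ for all $i$, whence
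$t_j(\tilde\eta)-t_j(\eta)\in\{-1,0\}$. Here $K-\cN=1$. In type $C$, we
have $\sigma_i(\tilde\eta)-\sigma_i(\eta)\in\{0,1\}$ for all $i$,
whence $t_j(\tilde\eta)-t_j(\eta)\in\{0,1\}$. In type $D$,
$t_j(\tilde\eta)-t_j(\eta)=\sigma_j(\eta^*)-\sigma_j((\eta^*)_D)
\in\{0,1\}$. In the last two types $K=\cN$. This proves (a).

Now let $j\equiv\cN$. The odd terms in the sum $t_j(\tilde\eta)$ come
from parts $\not\equiv\cN$. These occur in pairs, so $t_j(\tilde\eta)$
is even. The sum $t_j(\nu)$ has $h_\nu(j)$ nonzero terms, all odd.
Hence $\sigma_j(\tau)\equiv\cN+h_\nu(j)\equiv\ce j+h_\nu(j)$.
\end{proof}

\begin{prop}\label{prop:test}
We have $\beta\le\dS(\lambda,\nu)$ if and only if $\lambda$ and $\beta$
fit and $h_\nu(j)$ is even at every contact $(i,j)$ of
$(\lambda,\beta)$.

Symmetrically, for a marking $\zeta$ of $\beta$, we have
$\lambda\le\dS(\beta,\zeta)$ if and only if $\lambda$ and $\beta$ fit
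and $h_\zeta(i)$ is even at every contact $(i,j)$ of $(\lambda,\beta)$.
\end{prop}
\begin{proof}
The second statement is the first one for $\Ld G$. For the first, note
that $\beta\le\dS(\lambda,\nu)$ is equivalent to $\beta\le\tau$. By
Lemma~\ref{lem:tau}(a), this forces $\lambda$ and $\beta$ to fit, so we
may assume that they do.

Suppose $\beta\le\tau$, and let $(i,j)$ be a contact. Then
$j\equiv\cN$, and
$\sigma_j(\beta)\le\sigma_j(\tau)\le T_j(\lambda)=\sigma_j(\beta)$. So
$j$ is good for $\tau$, and $h_\nu(j)$ is even by
Lemma~\ref{lem:tau}(b).

Suppose $\beta\not\le\tau$. Then $\sigma_j(\beta)>\sigma_j(\tau)$ at
some corner $j$ of $\beta$, and Lemma~\ref{lem:tau}(a) gives
$\sigma_j(\beta)=T_j(\lambda)=\sigma_j(\tau)+1$. Being a corner, $j$ is
good for $\beta$, and hence bad for $\tau$. By Lemma~\ref{lem:contact},
$(h_\lambda(j),j)$ is a contact and $j\equiv\cN$. By
Lemma~\ref{lem:tau}(b), $h_\nu(j)$ is odd.
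\end{proof}

\begin{rem}
In types $C$ and $D$, Sommers chooses one of the two markings that
differ by the class of $-1\in G$. The collapse of \eqref{eq:tau} does
not depend on this choice. Indeed, multiplication by $-1$ changes
$h_\nu(j)$ by $h_\lambda(j)$ modulo $2$, and at a contact
$h_\lambda(j)\equiv N\equiv0$ by Lemma~\ref{lem:contact}.
\end{rem}

\subsection{The dual marking}
By Proposition~\ref{prop:test}, $\lambda$ and $\mu$ fit. We shall mark
$\mu$ where there is room between them. The next lemma ensures that the
parts to be marked have the right parity.

\begin{lem}\label{lem:tight}
If $k\not\equiv\cN$ is bad for $\mu$, then
$\sigma_j(\mu)=T_j(\lambda)$ for $j=k-1,k,k+1$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:collapse}, $\sigma_k(\mu)=\sigma_k(\tau)$, so
$\sigma_k(\mu)$ and $T_k(\lambda)$ differ by at most $1$. Neither is
congruent to $\ce k$: the first because $k$ is bad, the second by
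Lemma~\ref{lem:contact}(a). So they are equal. Since $k$ is bad, it is
not a corner of $\mu$. Hence $T_j(\lambda)-\sigma_j(\mu)$ is concave on
$\{k-1,k,k+1\}$. It is nonnegative there and vanishes at $k$, so it
vanishes at all three points.
\end{proof}

Define
\[
Z=\{\,j\mid j\equiv\cN,\ \ j\text{ is good for }\mu,\ \
\sigma_j(\mu)<T_j(\lambda)\,\}.
\]
We have $0\notin Z$, since $T_0(\lambda)=K-N=0$ when $\cN$ is even. If
$j\in Z$, then $j-1$ and $j+1$ are good for $\mu$ by
Lemma~\ref{lem:tight}. As $j$ is good too, it follows that
\begin{equation}\label{eq:parity}
\mu_j\equiv\mu_{j+1}\equiv\ce\qquad\text{for all }j\in Z.
\end{equation}
We therefore obtain a marking of $\mu$, the \emph{dual marking}, by
setting
\[
\xi=\text{the symmetric difference of the sets }\{\mu_j,\mu_{j+1}\},
\text{ over all corners $j$ of $\mu$ that lie in $Z$.}
\]
It need not be reduced. We shall see that $(\mu,\xi)$ represents
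$\db(\lambda,\nu)$.

\begin{lem}\label{lem:xi}
Suppose $i\equiv N$ and $\mu_{j+1}\le i\le\mu_j$. Then $h_\xi(i)$ is
odd if and only if $j\in Z$.
\end{lem}
\begin{proof}
Since $i\not\equiv\ce$, \eqref{eq:parity} shows that $i$ is not an
endpoint of any interval $[\mu_{k+1},\mu_k]$ with $k\in Z$. So
$h_\xi(i)$ is odd exactly when $\mu_{k+1}<i<\mu_k$ for some $k\in Z$.
Such a $k$ must equal $j$. Conversely, if $j\in Z$, then $k=j$ has this
property.
\end{proof}

\begin{exam}
We redo the example of \cite[\S4]{Ac}. In type $B_{14}$, take
$\lambda=[7,5,4^2,3,2^2,1^2]$ and $\nu=\{3,1\}$, so that
$\mu=[8,6^2,4,2^2]$. The even corners of $\mu$ are $0,4,6$. There
$\sigma_j(\mu)$ equals $0,24,28$, while $T_j(\lambda)$ equals
$0,25,28$. Only $j=4$ contributes, so $\xi=\{\mu_4,\mu_5\}=\{4,2\}$.
This is the marking that Achar finds.
\end{exam}

\section{The main theorems for classical groups}\label{sec:proofs}

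We keep the notation $\lambda,\nu,\tau,\mu,Z,\xi$ of the previous
section.

\subsection{The partial order}
\begin{proof}[Proof of Theorem~\ref{thm:po} in types $B$, $C$, $D$]
Let $a$ be a markable part of $\lambda$, and put $j=a-1$. Then
$j\equiv\cN$ and $h_\lambda(j)\equiv N$, so $T_j(\lambda)\equiv\ce j$
by Lemma~\ref{lem:contact}(a). We apply Lemmas~\ref{lem:collapse}
and~\ref{lem:tau}. If $h_\nu(j)$ is even, then $j$ is good for $\tau$,
and $\sigma_j(\mu)=\sigma_j(\tau)=T_j(\lambda)$. If $h_\nu(j)$ is odd,
then $j$ is bad for $\tau$, and
$\sigma_j(\mu)\le\sigma_j(\tau)=T_j(\lambda)-1$.

Thus $\lambda$ and $\mu$ determine the parity of $h_\nu(a-1)$ for every
markable $a$. These parities distinguish any two reduced markings: take
$a$ to be the largest part that belongs to just one of them.
\end{proof}

\subsection{The greatest orthogonal element}
\begin{proof}[Proof of Theorem~\ref{thm:perp} in types $B$, $C$, $D$]
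Let $x=(\lambda,\nu)$, let $y_0=(\mu,\xi)$, and put
$\lambda'=\dS(y_0)$. We show that $y_0=\max x^\perp$, using the second
form of Proposition~\ref{prop:test} throughout.

\emph{Step 1: $x\perp y_0$.} We must show that $\lambda\le\lambda'$. We
know that $\lambda$ and $\mu$ fit. At a contact $(i,j)$ of
$(\lambda,\mu)$ we have $\sigma_j(\mu)=T_j(\lambda)$, so $j\notin Z$.
By Lemmas~\ref{lem:contact}(b) and~\ref{lem:xi}, $h_\xi(i)$ is even.
Hence $\lambda\le\dS(\mu,\xi)=\lambda'$.

\emph{Step 2: if $x\perp y$, then $y\le y_0$.} Write $y=(\beta,\zeta)$.
We are given $\beta\le\mu$ and $\lambda\le\dS(\beta,\zeta)$, and we
must show that $\lambda'\le\dS(\beta,\zeta)$. Since $\beta\le\mu$ and
$\lambda'=\dS(\mu,\xi)$,
\[
F_{\lambda',\beta}\ge F_{\lambda',\mu}\ge0.
\]
So $\lambda'$ and $\beta$ fit. Let $(i,j)$ be a contact of
$(\lambda',\beta)$. We need $h_\zeta(i)$ to be even.

Both displayed inequalities are equalities at $(i,j)$. Hence
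$\sigma_j(\beta)=\sigma_j(\mu)$, and $(i,j)$ is also a contact of
$(\lambda',\mu)$. As $\lambda'=\dS(\mu,\xi)$, the number $h_\xi(i)$ is
even, so $j\notin Z$ by Lemmas~\ref{lem:contact}(b) and~\ref{lem:xi}.
But $j\equiv\cN$ and $j$ is good for $\mu$. The definition of $Z$
therefore gives
\[
T_j(\lambda)=\sigma_j(\mu)=\sigma_j(\beta).
\]
By Lemma~\ref{lem:contact}(c), $(\lambda,\beta)$ has a contact
$(i_0,j)$, and $h_\zeta(i_0)$ is even because
$\lambda\le\dS(\beta,\zeta)$. By Lemma~\ref{lem:contact}(b), both $i$
and $i_0$ lie in $[\beta_{j+1},\beta_j]$ and are $\not\equiv\ce$. So
neither belongs to $\zeta$, and no part of $\beta$ lies strictly
between them. Hence $h_\zeta(i)=h_\zeta(i_0)$ is even.

\emph{Step 3: very even orbits.} It remains to pass from partitions to
orbits in type $D$. If $\lambda$ is very even, then $x=(\cO,1)$ with
$\cO$ special, and Lemma~\ref{lem:mirror} applies. Suppose $\lambda$ is
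not very even. If $\mu$ were very even, every odd index would be bad
for $\mu$. Lemma~\ref{lem:tight} would then give
$\sigma_j(\mu)=T_j(\lambda)=\sigma_j(\lambda^*)$ for all $j$, making
$\lambda=\mu^*$ very even. So $\mu$ is not very even, and by the same
argument applied to $y_0$, neither is $\lambda'$. Each inequality of
partitions in Steps 1 and 2 has $\lambda$, $\mu$, or $\lambda'$ on one
side, so it is equivalent to the corresponding inequality of orbits.
\end{proof}

\section{The exceptional groups}\label{sec:exc}

Here $G$ and $\Ld G$ have the same type, so one set of data serves for
both directions. Greek letters now denote orbits, which we name by
their Bala--Carter labels. The groups $\Ab(\cO)$ and the values of
$\dS$ are tabulated in the last section of \cite{So}.
Table~\ref{tab:dS} lists those values for all orbits with
$\Ab(\cO)\ne1$.

\begin{table}[p]
\small
\[
\begin{array}{l|l|l|l}
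G&\lambda&d(\lambda)&\dS(\lambda,C),\text{ one entry for each class }
C\ne1\text{ of }\Ab(\lambda)\\ \hline
G_2&G_2(a_1)&G_2(a_1)&\tilde A_1,\ \ A_1\\ \hline
F_4&\tilde A_1&F_4(a_1)&F_4(a_2)\st\\
&B_2&F_4(a_3)&B_2\st\\
&C_3(a_1)&F_4(a_3)&C_3(a_1)\st\\
&F_4(a_3)&F_4(a_3)&C_3(a_1),\ \ B_2,\ \ \tilde A_2+A_1,\ \
A_2+\tilde A_1\\
&F_4(a_1)&\tilde A_1&A_1\\ \hline
E_6&A_2&E_6(a_3)&A_5\\
&D_4(a_1)&D_4(a_1)&A_3+A_1,\ \ 2A_2+A_1\\
&E_6(a_3)&A_2&3A_1\\ \hline
E_7&A_2&E_7(a_3)&D_6\\
&A_2+A_1&E_6(a_1)&E_7(a_4)\st\\
&D_4(a_1)&E_7(a_5)&D_6(a_2),\ \ A_5+A_1\\
&D_4(a_1)+A_1&E_6(a_3)&(A_5)'\\
&A_4&D_5(a_1)&D_4+A_1\\
&A_4+A_1&A_4+A_1&A_3+A_2+A_1\st\\
&D_5(a_1)&A_4&A_3+A_2\st\\
&E_6(a_3)&D_4(a_1)+A_1&A_3+2A_1\\
&E_7(a_5)&D_4(a_1)&(A_3+A_1)',\ \ 2A_2+A_1\\
&E_6(a_1)&A_2+A_1&4A_1\\
&E_7(a_3)&A_2&(3A_1)'\\ \hline
E_8&A_2&E_8(a_3)&E_7\\
&A_2+A_1&E_8(a_4)&E_8(b_4)\st\\
&2A_2&E_8(a_5)&D_7\\
&D_4(a_1)&E_8(b_5)&E_7(a_2),\ \ E_6+A_1\\
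&D_4(a_1)+A_1&E_8(a_6)&D_7(a_1)\st,\ \ E_8(b_6)\st\\
&A_4&E_7(a_3)&D_6\\
&D_4(a_1)+A_2&E_8(b_6)&A_7\\
&A_4+A_1&E_6(a_1)+A_1&D_5+A_2\st\\
&D_5(a_1)&E_6(a_1)&E_7(a_4)\st\\
&A_4+2A_1&D_7(a_2)&D_5+A_2\st\\
&E_6(a_3)&D_6(a_1)&D_5+A_1\\
&E_6(a_3)+A_1&E_8(a_7)&E_7(a_5)\st\\
&D_6(a_2)&E_8(a_7)&D_6(a_2)\st\\
&E_7(a_5)&E_8(a_7)&E_7(a_5)\st,\ \ E_6(a_3)+A_1\st\\
&E_8(a_7)&E_8(a_7)&E_7(a_5),\ \ E_6(a_3)+A_1,\ \ D_6(a_2),\\
&&&\quad D_5(a_1)+A_2,\ \ A_5+A_1,\ \ A_4+A_3\\
&D_6(a_1)&E_6(a_3)&A_5\\
&E_6(a_1)&D_5(a_1)&D_4+A_1\\
&D_7(a_2)&A_4+2A_1&2A_3\\
&E_6(a_1)+A_1&A_4+A_1&A_3+A_2+A_1\st\\
&E_7(a_3)&A_4&A_3+A_2\st\\
&E_8(b_6)&D_4(a_1)+A_2&A_3+A_2+A_1\\
&E_8(a_6)&D_4(a_1)+A_1&A_3+2A_1,\ \ 2A_2+2A_1\\
&E_8(b_5)&D_4(a_1)&A_3+A_1,\ \ 2A_2+A_1\\
&E_8(a_5)&2A_2&A_2+3A_1\\
&E_8(a_4)&A_2+A_1&4A_1\\
&E_8(a_3)&A_2&3A_1
\end{array}
\]
\caption{Values of Sommers' map. An entry $\mu$ of the last column is
starred when $d(\mu)\ne\lambda$.}\label{tab:dS}
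\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:po} in the exceptional types]
For each $\lambda$ in Table~\ref{tab:dS}, the entries of the last two
columns are pairwise distinct.
\end{proof}

We may now write $\langle\lambda,\mu\rangle$ for the element $x$ with
$\pr(x)=\lambda$ and $\dS(x)=\mu$. Call it \emph{starred} if it
corresponds to a starred entry of Table~\ref{tab:dS}.

\begin{table}[t]
\small
\[
\begin{array}{l|l|l|l|l}
G&\lambda&\mu&\lambda'&U\setminus\{\lambda\}\\ \hline
F_4&\tilde A_1&F_4(a_2)&A_1+\tilde A_1&\varnothing\\ \hline
E_7&A_2+A_1&E_7(a_4)&A_2+2A_1&\varnothing\\
&A_4+A_1&A_3+A_2+A_1&A_4+A_2&D_5(a_1)\\
&D_5(a_1)&A_3+A_2&D_5(a_1)+A_1&\varnothing\\ \hline
E_8&A_2+A_1&E_8(b_4)&A_2+2A_1&\varnothing\\
&D_4(a_1)+A_1&D_7(a_1)&A_3+A_2&\varnothing\\
&D_4(a_1)+A_1&E_8(b_6)&A_3+A_2+A_1&A_3+A_2,\ \ A_4\\
&A_4+A_1&D_5+A_2&A_4+A_2&A_4+2A_1,\ \ D_5(a_1)\\
&D_5(a_1)&E_7(a_4)&D_5(a_1)+A_1&\varnothing\\
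&A_4+2A_1&D_5+A_2&A_4+A_2&\varnothing\\
&E_6(a_1)+A_1&A_3+A_2+A_1&E_8(b_6)&E_7(a_3)\\
&E_7(a_3)&A_3+A_2&D_7(a_1)&\varnothing
\end{array}
\]
\caption{The twelve elements $\langle\lambda,\mu\rangle$ without a
mirror.}\label{tab:twelve}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:perp} in the exceptional types]
The unstarred entries in the last column of Table~\ref{tab:dS} are
exactly the nonspecial orbits, each such $\mu$ appearing in the row of
$d(\mu)$. (These give Sommers' canonical preimages.) The corresponding
elements are thus the mirrors of the trivial classes on nonspecial
orbits. Trivial classes on special orbits have mirrors as well. So
every unstarred element has a mirror.

Six of the eighteen starred elements also have mirrors. Four are of the
form $\langle\lambda,\lambda\rangle$, and the other two are
$\langle E_7(a_5),E_6(a_3)+A_1\rangle$ and
$\langle E_6(a_3)+A_1,E_7(a_5)\rangle$ in $E_8$. By
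Lemma~\ref{lem:mirror}, only the twelve elements
$x=\langle\lambda,\mu\rangle$ of Table~\ref{tab:twelve} remain.

For each of them, let $y_0=\langle\mu,\lambda'\rangle$ be the trivial
class on $\mu$, except that for $\mu=E_8(b_6)$ we take the nontrivial
class. Put
\[
U=\{\alpha\in\No\mid\alpha\ge\lambda,\ \alpha\not\ge\lambda'\}.
\]
This set is read from the closure diagrams of nilpotent orbits
\cite{Sp,FJLS} and recorded in Table~\ref{tab:twelve}. In every line,
$\lambda<\lambda'\le d(\mu)$, and all members of $U$ are special
orbits. In particular, $x\perp y_0$.

Let $y=\langle\beta,\alpha\rangle$ be orthogonal to $x$, so that
$\beta\le\mu$ and $\alpha\ge\lambda$. Suppose that $y\not\le y_0$. Then
$\alpha\in U$. If $y$ were a trivial class, we would have
$\alpha=d(\beta)\ge d(\mu)\ge\lambda'$, which is false. So $\alpha$
appears in the last column of Table~\ref{tab:dS}, in the row of
$\beta$, and since $\alpha$ is special, this entry is starred. Within a
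given type, a member of $U$ occurs as a starred entry only once: in
$E_8$, with $\mu=E_8(b_6)$, $\alpha=A_3+A_2$, and $\beta=E_7(a_3)$. But
$E_7(a_3)$ and $E_8(b_6)$ both have dimension $220$, contradicting
$\beta\le\mu$. Hence $y_0=\max x^\perp$.
\end{proof}

Theorems~\ref{thm:po} and~\ref{thm:perp} now hold in all types, and
Proposition~\ref{prop:formal} yields Theorem~\ref{thm:d}.

\section{Concluding comments}\label{sec:comments}

By uniqueness, our map is the one constructed in \cite{Ac}. In
particular, the dual marking of Section~\ref{sec:constr} represents the
same element of the canonical quotient as the output of Achar's
algorithm. Proposition~\ref{prop:formal} also recovers his result that
the image of $\db$ is the full set of special pairs.

The formula $\db(x)=\max x^\perp$ makes no reference to the type of
$G$, but our proof that the maximum exists still separates the
classical groups from the exceptional ones. Given Theorem~\ref{thm:po},
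a proof of Theorem~\ref{thm:perp} directly from the definition of $\dS$
would remove this distinction. We do not know such a proof.

\end{document}
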